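\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

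\title{Subhomogeneity of Minimal Operator Systems over Arbitrary Cones Forces Algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be any proper convex cone of finite dimension. If the minimal operator system over $P$ is subhomogeneous, then $P$ is semialgebraic, and its extreme rays form finitely many points and arcs on algebraic curves of genus at most one. No regularity of $P$ is assumed. The system then has a semialgebraic realization by matrix functions of one real variable. Both genera occur. Non-subhomogeneity over positive semidefinite and Lorentz cones is a special case.
\end{abstract}

\paragraph{AI Declaration.}
An artificial intelligence system found and wrote the proofs below. They have not been refereed.

\section{Introduction}

An operator system is subhomogeneous if it embeds into the $d\times d$ matrices over a commutative $C^*$-algebra, for some $d$. For the minimal system over a cone, this says that separability can be tested on compressions to dimension $d$. Dannem\"uller and Netzer \cite{DN} asked which cones have this property. Netzer settled the polyhedral cones of dimension three and several further polyhedral classes \cite{N1}. In \cite{N2} he excluded $\Mat_k(\C)_+$ for $k\geqslant2$ and the Lorentz cones of dimension at least four, using a construction of Woronowicz \cite{W}.

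Those results depend on an explicit description of the cone. We prove an obstruction that applies to every cone. The definition of subhomogeneity allows an arbitrary compact set of positive maps, so it does not suggest that the cone is algebraic. We show that it must be: the extreme rays form finitely many points and rational or elliptic arcs.

The proof starts from maps with the kernel spanning property used in \cite{W,CS,N2}. We group these maps into algebraic families. The main step shows that finitely many fixed points of the cone supply the spanning kernel vectors for a whole family. This yields weighted sum of squares representations with a degree bound, and such a bound can hold only on a semialgebraic set of dimension at most one. The idea of contradicting degree bounds on curves of large genus is due to Scheiderer \cite{S}. We adapt it to arbitrary compact sets, using the classical determinantal representations of curves \cite{B}. Stable vector bundles then bound the genus.

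Our condition is necessary but not sufficient, as the pentagon shows \cite{N1}. We do not obtain a complete list of the subhomogeneous cases.

\section{Preliminaries}

Let $P$ be a closed salient convex cone in a finite-dimensional real space $V$, with interior point $u$. Fix $\tau\in V^*$, strictly positive on $P\setminus\{0\}$, with $\tau(u)=1$. Put $K=P\cap\{\tau=1\}$. The cone $P_s^{\min}$ is generated by the tensors $x\ot ww^*$ with $x\in K$ and $w\in\C^s$.

A \emph{positive map} is a linear map $\Phi\colon V\to\Her(H_\Phi)$ with $\Phi(P)\geqslant0$. Its \emph{size} is $\dim H_\Phi<\infty$. We extend $\Phi$ to $V_\C$ and to matrices over $V_\C$. Let $\X$ be the compact set of unital positive maps of size at most $d$. By \cite[Theorem~4.1]{DN}, each of the following is equivalent to $d$-subhomogeneity of $P^{\min}$.
\begin{itemize}
\item[(D1)] $Y\in V\ot\Her_s$ lies in $P_s^{\min}$ if and only if $\rho(Y)\geqslant0$ for all $\rho\in\X$.
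\item[(D2)] Every positive map is a finite sum of maps $v^*\rho(\cdot)v$ with $\rho\in\X$ irreducible.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $P^{\min}$ is $d$-subhomogeneous.
\begin{itemize}
\item[(a)] The extreme points of $K$ form a finite union of points and of arcs on real algebraic curves of geometric genus at most one. In particular, $P$ is semialgebraic.
\item[(b)] There is a unital complete order embedding $P^{\min}\to\Mat_d(C[0,1])$ given by semialgebraic functions.
\end{itemize}
\end{theorem}

\begin{corollary}
The system $P^{\min}$ is not subhomogeneous in the following cases.
\begin{itemize}
\item[(a)] $P$ is not semialgebraic. Examples are the exponential cone and every cone whose set of extreme rays has infinitely many connected components.
\item[(b)] $P$ is $\Mat_k(\C)_+$ with $k\geqslant2$, or $\dim V\geqslant4$ and $K$ is strictly convex or smooth.
\item[(c)] The extreme points of $K$ contain an arc of a curve of genus at least two, as for the unit ball of the $4$-norm in the plane.
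\end{itemize}
\end{corollary}

\begin{proof}
Only the smooth case needs comment. There every supporting hyperplane of $K$ is the unique one at some extreme point. By Theorem~\ref{main} these hyperplanes would form a set of dimension at most one, whereas that dimension is $\dim V-2$.
\end{proof}

From now on (D1) and (D2) are assumed. A \emph{variety} is an irreducible real algebraic set, and we use its complex points freely. \emph{Dense} means Zariski dense. \emph{Generic} means outside a proper algebraic subset, which may depend on the data chosen earlier.

\begin{lemma}\label{elem}
\begin{itemize}
\item[(a)] Let $A,B$ be continuous Hermitian matrix functions on a compact set, with $B\geqslant0$ and $A\geqslant0$ on $\ker B$. For every $\varepsilon>0$ we have $A+\varepsilon I+\mu B>0$ for large $\mu$.
\item[(b)] Let $A,B\geqslant0$, $GG^*\leqslant cA$ and $G^*G\leqslant cB$. Suppose that one of $A,B$ has no eigenvalue in $(0,\eta)$. Then $\left(\begin{smallmatrix}\mu A&G\\G^*&\mu B\end{smallmatrix}\right)\geqslant0$ for $\mu\geqslant\sqrt{c/\eta}$.
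\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is compactness. In (b), let the hypothesis hold for $B$, and let $b'$ be the projection of $b$ onto $\ran B$. Then
$|\langle a,Gb\rangle|^2\leqslant c\langle a,Aa\rangle\|b'\|^2\leqslant(c/\eta)\langle a,Aa\rangle\langle b,Bb\rangle$.
\end{proof}

\section{Two reductions}

As in \cite{N2}, define $T_\Phi\colon V_\C\ot H_\Phi\to H_\Phi$ by $T_\Phi(z\ot h)=\Phi(z)h$. A \emph{zero} of $\Phi$ is a tensor $y\ot h$ with $y\in K$ and $\Phi(y)h=0$. Let $N_\Phi$ be the span of the zeros. Let $\Sigma$ be the set of irreducible $\pi\in\X$ with $N_\pi=\ker T_\pi$.

\begin{lemma}\label{norming}
Statement (D1) holds with $\Sigma$ in place of $\X$.
\end{lemma}

\begin{proof}
Padding with zeros, we may take $s$ large. Let $Y=\sum x_i\ot\bar w_i\bar w_i^*$ be a boundary point of $P_s^{\min}$. Some $\rho(Y)$ is singular, so there is a matrix $v\neq0$ with $\rho(x_i)vw_i=0$ for all $i$. Compress $\rho$ to $\ran v$ and pass to an irreducible summand. Thus we may assume that $\rho$ is irreducible of size $e$ and that $v$ is onto.

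The columns of $(1\ot v)\bar Y$ lie in $N_\rho$. If $\rho\notin\Sigma$, they lie in a subspace $N\subseteq V_\C\ot\C^e$ of codimension $e+1$. For fixed $(v,N)$, this imposes $2(e+1)(s-e)$ independent real conditions on the off-diagonal block of $\bar Y$ relative to $\ker v$. The pair $(v,N)$ has $2es+O(1)$ real parameters. So for large $s$ these $Y$ lie in a semialgebraic set of codimension at least two, which contains no open piece of the boundary. Hence the boundary of $P_s^{\min}$ lies in the boundary of the larger cone defined by $\Sigma$. The two cones are therefore equal.
\end{proof}

A \emph{family} is a unitarily invariant variety $M$ of unital linear maps $V\to\Her(H)$, $H=\C^e$, together with a dense subset $\Sigma_M\subseteq\Sigma\cap M$ with the following property. If a sequence in $\Sigma$ converges to a map with a direct summand in $\Sigma_M$, then almost all of its terms lie in $M$. Direct summands are always taken up to unitary equivalence.

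Families arise as follows. Let $\mathcal H\subseteq\X$ be compact and closed under direct summands, with $\Sigma\not\subseteq\mathcal H$. Take a component $M$ of the Zariski closure of $\Sigma\setminus\mathcal H$ whose size $e$ is largest. Let $\Sigma_M$ consist of the points of $\Sigma\setminus\mathcal H$ that lie on $M$ and on no other component. A sequence as above eventually avoids $\mathcal H$, so its limit has size $e$. Thus $M$ is a family.

Put $\Phi\boxplus\Psi=\Phi\ot I+I\ot\Psi$. Its kernel at $y\in K$ is $\ker\Phi(y)\ot\ker\Psi(y)$.

\begin{proposition}\label{product}
Let $M$ be a family and $\Phi$ a positive map. Suppose that the rank of
\[
T_\pi\ot I\colon H\ot N_\Phi\to H\ot H_\Phi
\]
attains its maximum over $M$ at $\pi\in\Sigma_M$. Then the kernel of this map is $N_{\pi\boxplus\Phi}$.
\end{proposition}

\begin{proof}
One inclusion is clear. Choose zeros $x_i\ot h_i$ spanning $\ker T_\pi$ and zeros $y_j\ot w_j$ spanning $N_\Phi$. Put
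\[
Y_1=\sum x_i\ot\bar h_i\bar h_i^*,\qquad Y_2=\sum y_j\ot w_jw_j^*.
\]
An element $\Xi$ of the kernel has the two forms $\sum x_i\ot h_i\ot a_i$ and $\sum y_j\ot b_j\ot w_j$. So $G=\sum x_i\ot\bar h_ia_i^*=\sum y_j\ot\bar b_jw_j^*$ satisfies
\[
\rho(G)\rho(G)^*\leqslant c\rho(Y_1),\qquad \rho(G)^*\rho(G)\leqslant c\rho(Y_2)\qquad(\rho\in\X)
\]
with one constant $c$.

Suppose that the least positive eigenvalues of $\rho_n(Y_1)$ and $\rho_n(Y_2)$ both tend to zero, where $\rho_n\in\Sigma$ and $\rho_n\to\rho$. Then there is a matrix $\alpha\neq0$ with $\rho(x_i)\alpha h_i=0$ for all $i$. Since $z\ot h-u\ot\pi(z)h\in\ker T_\pi$, we get $\rho(z)\alpha=\alpha\pi(z)$. So $\pi$ is a summand of $\rho$. Hence $\rho_n\in M$ for large $n$, and $\rho\cong\pi$. The rank of $\pi(Y_2)$ is the rank in the statement. Thus the rank of $\rho_n(Y_2)$ does not drop in the limit, a contradiction.

Lemmas~\ref{elem}(b) and~\ref{norming} now give, for large $\mu$,
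\[
\begin{pmatrix}\mu Y_1&G\\G^*&\mu Y_2\end{pmatrix}
=\sum_\nu z_\nu\ot\binom{\bar h_\nu'}{w'_\nu}\binom{\bar h'_\nu}{w'_\nu}^{\!*},\qquad z_\nu\in K.
\]
Pairing the diagonal blocks with $\pi$ and $\Phi$ gives $\pi(z_\nu)h'_\nu=0$ and $\Phi(z_\nu)w'_\nu=0$. The off-diagonal block gives $\Xi=\sum z_\nu\ot h'_\nu\ot w'_\nu$.
\end{proof}

\section{Pinned varieties}\label{sec:pinned}

We treat two dual situations together:
\[
\text{(I)}\quad(W,w,\Y)=(V,u,\X),\qquad\qquad\text{(II)}\quad(W,w,\Y)=(V^*,\tau,K).
\]
In both, $\Y$ is a compact set of unital maps from $W$ to matrices. Call $Y\in W\ot\Her_s$ \emph{positive} if $\rho(Y)\geqslant0$ for all $\rho\in\Y$. By (D1) and (D2), every positive $Y$ is a sum of terms $v^*Y'v$ with $Y'$ positive of size at most $d$. We write vectors in $\ker\rho(Y)$ as tuples of vectors in $H_\rho$. Any linear relations with constant coefficients among their entries can be imposed by adding a term $w\ot A^*A$ to $Y$.

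Let $M$ be a unitarily invariant variety of unital maps of size $e$, in which the irreducible elements of $\Y$ are dense. Call $M$ \emph{pinned} if for every $z\in W$ there is a positive $Y$ with two properties:
\begin{itemize}
\item for $\rho\in\Y$, every $(\xi_0,\xi_1,\dots)\in\ker\rho(Y)$ satisfies $\xi_1=\rho(z)\xi_0$;
\item for generic $\pi\in\Y\cap M$, every vector $\xi_0$ occurs.
\end{itemize}
Let $\zeta=(\zeta_1,\dots,\zeta_n)$ generate the real unitary invariants of maps of size $e$. Put $\Omega=\zeta(\Y\cap M)$, and let $Z$ be its Zariski closure. For the rest of this section $M$ is pinned.

\begin{lemma}\label{linearize}
For every $k$ there is a positive $Y_k$ whose kernel vectors have distinguished entries $\eta^\alpha$, $|\alpha|\leqslant k$, with the following properties.
\begin{itemize}
\item[(a)] Let $\rho\in\Y$ be irreducible and $\xi\in\ker\rho(Y_k)$. Either all $\eta^\alpha$ vanish, or $\rho\in M$ and $\eta^\alpha=\zeta(\rho)^\alpha\eta^0$.
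\item[(b)] There is an equivariant polynomial matrix $L(\pi)$, independent of $k$, such that $(\zeta(\pi)^\alpha L(\pi)\omega)_{|\alpha|\leqslant k}\in\ker\pi(Y_k)$ for all $\pi\in\Y\cap M$ and all vectors $\omega$. For generic $\pi$, every $\eta^0$ arises in this way.
\end{itemize}
\end{lemma}

\begin{proof}
Consider noncommutative polynomials in $W$, with $w=1$. Let $\mathfrak c$ be the ideal generated by the values of the Capelli polynomial in $e^2$ alternating variables. It vanishes on smaller matrices, and $\pi(\mathfrak c)=\Mat_e$ for irreducible $\pi$ of size $e$. On maps of size $e$, it is stable under multiplication by invariants. Indeed, invariants are polynomials in traces \cite{Pr}, and an alternating $e^2$-linear function $f$ satisfies Razmyslov's identity
\[
\sum_if(a_1,\dots,ba_i,\dots,a_{e^2})=e\operatorname{tr}(b)f(a_1,\dots,a_{e^2}).
\]
Choose $c\in\mathfrak c$ that is invertible at some point of $M$.

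Let $\mathfrak i$ be the ideal of polynomials vanishing on $M$. By Hilbert's basis theorem there are finitely many $r_i\in\mathfrak i$ such that, in sizes at most $d$, the equations $\rho(r_i)\xi=0$ imply $\rho(\mathfrak i)\xi=0$. If $\rho$ is irreducible and $\xi\neq0$, this forces $\rho(\mathfrak i)=0$, so $\rho$ has size at most $e$. If also $\rho(c)\neq0$, then $\rho\in M$. For $M$ is defined by invariants $f$, and these satisfy $fc\in\mathfrak i$.

Compose the defining property of pinned varieties, using direct sums and linear relations. We obtain a positive $Y$ whose kernel vectors have entries $\xi_0$, $\rho(c)\xi_0$, $\rho(\zeta_ac)\xi_0$ and $\rho(r_i)\xi_0$, where $\xi_0$ is arbitrary for generic $\pi\in\Y\cap M$. Take one copy of $Y$ for each $\alpha$, and put $\eta^\alpha=\rho(c)\xi_0^\alpha$. Impose $\rho(r_i)\xi_0^\alpha=0$ and $\eta^{\alpha+e_a}=\rho(\zeta_ac)\xi_0^\alpha$. This defines $Y_k$ and gives (a).

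For (b), divide the characteristic polynomial of $\pi(Y)$ by the largest power of its variable that divides it on all of $M$. Evaluate the quotient at $\pi(Y)$. The result $L(\pi)$ maps into $\ker\pi(Y)$, and onto it for generic $\pi$.
\end{proof}

\begin{lemma}\label{sos}
There are $l\geqslant1$ and a real polynomial $\gamma$, not identically zero on $Z$, with the following property. Let $p$ be a Hermitian matrix polynomial of degree at most $2k$ with $p\geqslant0$ on $\Omega$. Then, on $Z$, the matrix $\gamma p$ is a limit of sums of terms $q^*Aq$. Here $\deg q\leqslant k$, and $A$ is a Hermitian $l\times l$ matrix of degree at most $l$ with $A\geqslant0$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $p$ have size $s$, and write $p=\sum G_{\alpha\beta}\zeta^{\alpha+\beta}$ with a Hermitian Gram matrix $G$. Let $G$ act on the entries $\eta^\alpha$ of $s$ copies of $Y_k$. By Lemmas~\ref{linearize}(a) and~\ref{elem}(a), the element $w\ot(G+\varepsilon I)+\mu Y_k^{\oplus s}$ is positive for large $\mu$. Write it as a sum of terms $v^*Y'v$ with $Y'=(y_{ab})$ positive of size at most $d$.

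Evaluate at $\pi\in\Y\cap M$ and at the vectors $(\vartheta_i\zeta^\alpha L(\pi)\omega)_{i,\alpha}$, where $\vartheta\in\C^s$. Sum over an orthonormal basis of vectors $\omega$. The left side becomes $\vartheta^*(\gamma p+\varepsilon\gamma_kI)\vartheta$, where $\gamma=\sum_\omega\|\eta^0\|^2$ and $\gamma_k$ are invariants. Each term on the right becomes $\vartheta^*q^*Aq\vartheta$ with $\deg q\leqslant k$. The entries of $A$ are $\operatorname{tr}(L_i^*\pi(y_{ab})L_j)$, where the $L_i$ are the block rows of $L$. They lie in a fixed finite-dimensional space of invariants. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{propagate}
Let $\Gamma$ be the smooth projective model of a real curve of degree $\delta$ in $Z$, and let $\cL$ be a line bundle on $\Gamma(\C)$. Let $S$ be a set of more than $l^2\delta$ real points over $\Omega$, and assume $H^0(\cL(k+l^2)(-S))=0$. There is a constant $C$ such that, for all $p$ as in Lemma~\ref{sos} and all columns $\vartheta$ of sections of $\cL$,
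\[
\|\gamma\vartheta^*p\vartheta\|\leqslant C\sum_{x\in S}(\gamma\vartheta^*p\vartheta)(x).
\]
Here $\gamma\vartheta^*p\vartheta$ is a section of a fixed twist of $\cL\ot\bar\cL$, and any norm may be used.
\end{lemma}

\begin{proof}
It suffices to prove the inequality for $q^*Aq$ with $q\in H^0(\cL(k))^l$, uniformly in $A$ and $q$. A nonzero minor of $A|_\Gamma$ cannot vanish on all of $S$. So $A$ attains its generic rank $r$ at a point where it is positive semidefinite. After a permutation, its leading principal minors $\Delta_0=1,\Delta_1,\dots,\Delta_r$ are nonzero on $\Gamma$. Jacobi's diagonalization gives
\[
q^*Aq=\sum_{a=1}^r\frac{\bar f_af_a}{\Delta_{a-1}\Delta_a},\qquad f_a\in H^0(\cL(k+l^2)).
\]
On $S$ we have $|f_a|^2\leqslant\Delta_{a-1}\Delta_a\,q^*Aq$, as for any positive semidefinite matrix. Evaluation on $S$ is injective on the space containing $f_a$. Hence $\|f_a\|^2\leqslant C_1\|\Delta_{a-1}\Delta_a\|\sum_Sq^*Aq$. On finite-dimensional spaces of sections, norms are multiplicative up to constants, by compactness. Clearing denominators proves the claim.
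\end{proof}

\begin{proposition}\label{curve}
The set $\Omega$ is semialgebraic of dimension at most one.
\end{proposition}

\begin{proof}
\emph{Dimension.} Suppose $D=\dim Z\geqslant2$. Let $h$ be a polynomial that vanishes on the singular locus of $Z$ but not on $Z$, and fix $k\geqslant\max(\deg h,1)$. For large $a$, put $\delta=a^{D-1}\deg Z$ and $m=(k+l^2+1)\delta$. The polynomials of degree $a-2$ on $Z$ form a space whose dimension has order $a^D$. So some $m$-point set $S\subseteq\Omega\setminus\{h\gamma=0\}$ imposes independent conditions on them.

The forms of degree $a$ through $S$ then cut out $S$ as a scheme and define a birational map on $Z$. Apply Bertini's theorem on a resolution of the projective closure of $Z$. It shows that $D-1$ general real forms of this kind cut out an irreducible curve of degree $\delta$ through $S$, smooth where $h\neq0$. Its smooth model $\Gamma$ has genus $g$ with $2g-2=(D-1)a\delta+O(\delta)$, by adjunction. Fix $a$ so large that $g>m$.

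Choose a real divisor $S'\geqslant S$ of degree $g-1+\delta$. The classes $Q-\bar Q$, with $Q$ effective of degree $g$, are dense in the Jacobian. So we can choose $\cL=\cO(S'+Q-\bar Q)$ such that $\cL(-1)$ and $\cL(k+l^2)(-S)$, both of degree $g-1$, have no cohomology. The bundle $\cL\ot\bar\cL=\cO(2S')$ has a section $\phi\neq0$ that is nonnegative on $\Gamma(\R)$ and vanishes on $S$.

Take general real coordinates $z_1,\dots,z_n$, so that $t=z_1\colon\Gamma\to\PP^1$ has degree $\delta$. Then $t_*\cL=\cO^\delta$. A basis $\vartheta$ of $H^0(\cL)$ therefore satisfies $z_j\vartheta=A_j(t)\vartheta$ with matrices $A_j$ of degree at most one. The common kernel of the matrices $L_j=z_jI-A_j(z_1)$ is zero off the curve, and is $\C\vartheta(z)$ at a smooth point $z$ of it.

The kernel of the surjection $\cO^\delta\ot\cO^\delta\to t_*(\cL\ot\bar\cL)$ contains the image of
\[
A_2\ot I-I\ot\bar A_2\colon\cO(-1)^{\delta^2}\to\cO^{\delta^2}.
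\]
Both sheaves have rank $\delta^2-\delta$, since $A_2$ generically has distinct eigenvalues. So the kernel has vanishing $H^1$, and $\phi=\vartheta^*G\vartheta$ for a Hermitian matrix $G$. By Lemma~\ref{elem}(a),
\[
p=h^2G+\varepsilon I+\mu\sum_jL_j^*L_j
\]
is positive on $\Omega$ for large $\mu$. On $\Gamma$ we have $\vartheta^*p\vartheta=h^2\phi+\varepsilon\vartheta^*\vartheta$. Lemma~\ref{propagate} and $\varepsilon\to0$ give $\gamma h^2\phi=0$, a contradiction.

\emph{Semialgebraicity.} Now let $Z$ be a curve of degree $\delta$, with smooth model $\Gamma$ of genus $g$. Suppose that $\Omega$ is not semialgebraic. Then its preimage in $\Gamma(\R)$ has a sequence of complementary arcs, with disjoint closures, that shrink to a point $x_0$.

There is a real effective divisor $Q$, containing all points over the singularities, such that for large $k$ every section of $\cO(2k)(-Q)$ is a polynomial of degree at most $2k$. Put $\mathcal A=\cO(k)(-Q)$ and $j=\deg\mathcal A-2g$. The bundle $\mathcal A(-jx_0)$ has no base points. So a sum of squares gives a section $p_0$ of $\mathcal A^2$ whose real zero divisor is exactly $2jx_0$.

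Let $S$ consist of the endpoints of $j$ of the arcs, very close to $x_0$. The bundles $\mathcal A^2(-S)$ and $\mathcal A^2(-2jx_0)$ are nonspecial. So there is a real section $p$ close to $p_0$ whose real zero divisor is exactly $S$. It is negative only on the chosen arcs, hence is a polynomial that is nonnegative on $\Omega$. For large $k$ we have $|S|=2\delta k-O(1)>(k+l^2)\delta$. Lemma~\ref{propagate} with $\cL=\cO$ gives $\gamma p=0$, a contradiction.
\end{proof}

\section{Zeros along a subvariety}\label{sec:charts}

For a positive map $F$ and $x\in V_\C$, put
\[
E_x(F)=\{z\in V_\C\mid z\ot\ker F(x)\subseteq N_F\}.
\]
Then $F(E_x(F))\ker F(x)=0$ and $E_x(F\oplus F')=E_x(F)\cap E_x(F')$. Also $y\in E_y(F)$ for $y\in K$.

Let $Z\subseteq\{\tau=1\}$ be a variety in which $K\cap Z$ is dense. Let $\kappa=\kappa(Z)$ be the minimum, over all $F$, of the generic dimension of $E_x(F)$ on $Z$. Fix a minimizing $F$. Passing to $F\oplus\bar F$, we take it real symmetric. Write $E_x=E_x(F)$. By minimality, every positive $\Phi$ satisfies
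\begin{equation}\label{minimal}
E_x\subseteq E_x(\Phi),\qquad\text{hence}\qquad\Phi(E_x)\ker\Phi(x)=0,\qquad\text{for generic }x\in Z.
\end{equation}

\begin{lemma}\label{kappaone}
If $\kappa(Z)=1$, then $\dim Z\leqslant1$ and $K\cap Z$ is semialgebraic.
\end{lemma}

\begin{proof}
Let $\ell_\nu$ be a basis of $N_F^\perp$, and let $z\in V^*$. Impose on scalars $\xi_0,\xi_1$ and vectors $h_\nu\in\ker F(y)$ the linear relation $\xi_0z-\xi_1\tau=\sum\ell_\nu(\,\cdot\ot h_\nu)$. Evaluation at $y$ gives $\xi_1=z(y)\xi_0$. If $E_y(F)=\C y$, the right side ranges over all of $y^\perp$, so every $\xi_0$ occurs. Thus $Z$ is pinned in situation (II), and Proposition~\ref{curve} applies.
\end{proof}

Return to arbitrary $\kappa$. Choose a smooth affine dense open set $B\subseteq Z(\C)$, defined over $\R$, on which $\ker F(x)$ and $E_x$ are bundles with real frames. Let $\theta=(\theta_i)$ be the frame of $\ker F(x)$, and put $R=\C[B]$. The letter $x$ also denotes the tautological section of $E$.

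For $y\in K$, let $J_y\subseteq R$ be the ideal generated by the entries of $F(y)\theta$. Modulo $J_y$ we have $E_y(F)\ot\theta_i\subseteq N_F$. Therefore:
\begin{equation}\label{section}
\text{modulo }J_y,\text{ every vector of }E_y(F)\text{ is a section of }E.
\end{equation}
In particular, let $J_y\neq R$. Then $\dim E_y(F\oplus\Phi)\leqslant\kappa$ for every positive $\Phi$. In the case of equality this space spans $E$ modulo $J_y$, and so $\Phi(x)\ker\Phi(y)\equiv0$.

Define the $R$-module
\[
\cN(\Phi)=\{G\in R\ot(V_\C\ot H_\Phi)^*\mid G(y\ot h)\in J_y\text{ for all zeros }y\ot h\text{ of }\Phi\}.
\]
It contains the module $\Row(\Phi)$ generated by the components of $T_\Phi$.

\begin{lemma}\label{module}
\begin{itemize}
\item[(a)] The formation of $\cN(\Phi)$ commutes with shrinking $B$.
\item[(b)] For the zero map of size one, $\cN(0)=E^\perp$.
\item[(c)] Let $M$ be a family. For generic $\pi\in\Sigma_M$,
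\[
\cN(\pi\boxplus\Phi)=\Row(\pi)\ot H_\Phi^*+H^*\ot\cN(\Phi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose generators of $R$ that include the entries of $\theta$. Let $R_k$ consist of the polynomials of degree at most $k$ in them. Let $J_{y,k}$ be spanned by $R_{k-1}$ times the entries of $F(y)\theta$. Hermann's degree bound for ideal membership \cite{H} depends only on the degrees and the number of variables. So for each $k_0$ there is a $k$ with $R_{k_0}\cap J_y\subseteq J_{y,k}$ for all $y$. The same bound in a localization of $R$ gives (a).

Define a positive map $F_k$ on $R_k^*$ by
\begin{equation}\label{Fk}
\langle f,F_k(y)f\rangle=\sum_{b,i}\langle f(b\theta_i),F(y)f(b\theta_i)\rangle,
\end{equation}
where $b$ runs through a basis of $R_{k-1}$. Its kernel at $y\in K$ is $J_{y,k}^\perp$. Hence $\cN(\Phi)$ is the union of the spaces $\cN_k(\Phi)=N_{\Phi\boxplus F_k}^\perp$.

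For $y\in K\cap B$, evaluation at $y$ lies in $\ker F_k(y)$. So by \eqref{minimal} every element of $\cN_k(0)$ annihilates $E_y$ for a dense set of $y$. Together with \eqref{section}, this proves (b).

For (c), apply Proposition~\ref{product} to $\pi$ and $\Phi\boxplus F_k$, and take annihilators. The transposes of the maps in that proposition are the graded pieces of one homomorphism of finitely generated modules over $\C[M]\ot\bigoplus_kR_k$. By generic freeness of its cokernel, the rank conditions hold on one dense open subset of $M$ for all $k$.
\end{proof}

Call $\Phi$ \emph{spanned} if $\cN(\Phi)=\Row(\Phi)+E^\perp\ot H_\Phi^*$. Generic elements of $\Sigma_M$ are spanned. So are direct sums and complex conjugates of spanned maps. For $0\neq z\in V$, the construction of families with $\mathcal H=\{\rho\mid\rho(z)=0\}$ gives a spanned map that does not vanish at $z$. Thus injective spanned maps exist.

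\begin{lemma}\label{constant}
Let $\kappa(Z)=1$, and let $M$ be a family. There are dense open sets $Z^\circ\subseteq Z(\C)$ and $M^\circ\subseteq M(\C)$ such that $\pi(x)$ has constant rank on $Z^\circ\times M^\circ$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is a curve. By \eqref{section}, $J_y$ is the ideal of the point $y$ if $y\in B$, and is $R$ otherwise. Let $\pi$ be spanned. Then a row over $R$ that annihilates $\ker\pi(y)$ at every $y\in K\cap B$ lies in the row module of $\pi(x)$. So the local Smith exponents of $\pi(x)$ are zero outside $K$ and at most one on $K$. At an interior point of $K\cap B$ in $B(\R)$ they are even, because Rellich's analytic eigenvalues are nonnegative there. The rank can therefore drop only at the finitely many boundary points of $K\cap B$. Remove these points. Constant rank on the rest of $B$ is a constructible condition on $\pi$, and it holds on a dense set.
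\end{proof}

For a positive map $\Phi$, let $C(\Phi)\subseteq V_\C$ be the Zariski closure of the cone over $\{y\in K\mid\dim E_y(\Phi)=1\}$. The last two lemmas give the following.

\begin{corollary}\label{rank}
The set $C(\Phi)$ is a cone over finitely many points and curves, and $K$ is dense in each of them. For each family $M$ there is a dense open set $M^\circ$ such that the rank of $\pi(a)$, for $a\in C(\Phi)$, does not depend on $\pi\in M^\circ$. Outside finitely many exceptional lines, it depends only on the curve containing $a$.
\end{corollary}

\section{Every family is pinned}

\begin{proposition}\label{allpinned}
Every family $M$ is pinned in situation (I).
\end{proposition}

The proof occupies this section. Consider the generic point $\pi$ of $M$, over the field $\C(M)$. Suppose first that the spaces $y\ot\ker\pi(y)$, $y\in K$, span $\ker T_\pi$. Finitely many $y_i$ suffice. Then the conditions $h_i\in\ker\rho(y_i)$ and $z\ot\xi_0-u\ot\xi_1=\sum y_i\ot h_i$ show that $M$ is pinned.

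Otherwise there is a row vector $g_\pi(z)$, linear in $z\in V_\C$ and polynomial in $\pi$, with two properties. It does not vanish on $\ker T_\pi$ for generic $\pi$, and
\begin{equation}\label{gfixed}
g_\pi(y)\ker\pi(y)=0\quad\text{if $y\in K$ and the rank of $\pi(y)$ is maximal over $M$.}
\end{equation}
We derive a contradiction.

Call $(y,\pi)\in K\times\Sigma_M$ \emph{bad} if $g_\pi(y)\ker\pi(y)\neq0$. Since $N_\pi=\ker T_\pi$, bad pairs exist for a dense set of $\pi$. Let $\kappa$ be least such that, for some $F$, the bad pairs with $\dim E_y(F)\leqslant\kappa$ project densely to $M$. Take a component of their Zariski closure that dominates $M$, and let $Z$ be the closure of its first projection. By minimality, $\kappa(Z)=\kappa$. There are bad pairs $(y,\pi)$ that avoid any given proper algebraic subsets of $Z$ and of $M$. Lemma~\ref{constant} and \eqref{gfixed} therefore give $\kappa\geqslant2$. We use the notation of Section~\ref{sec:charts} for $Z$.

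Let $\sigma$ be spanned. For generic $\pi\in\Sigma_M$ and $\xi\in H_\sigma$, there are matrices $\alpha_\xi,\beta_\xi$ over $R$, linear in $\xi$, such that
\begin{equation}\label{key}
\sigma(x)\xi\,g_\pi(z)=\alpha_\xi(x)\pi(z)+\sigma(z)\beta_\xi(x)\qquad(x\in B,\ z\in E_x).
\end{equation}
To see this, consider $G(z\ot h\ot h')=g_\pi(z)h\cdot h'^{\mathsf T}\sigma(x)\xi$ at a zero $y\ot h\ot h'$ of $\pi\boxplus\bar\sigma$. If $\dim E_y(F\oplus\bar\sigma)<\kappa$, the first factor vanishes, by minimality of $\kappa$ and genericity of $\pi$. Otherwise the second factor lies in $J_y$, by \eqref{section}. So $G\in\cN(\pi\boxplus\bar\sigma)$, and Lemma~\ref{module}(c) gives \eqref{key}.

For positive $\Phi$ and generic $x\in K\cap Z$, put
\[
\Phi_x(z)=\Phi(x)^{-1/2}\Phi(z)\Phi(x)^{-1/2}\qquad(z\in E_x),
\]
acting on $\ran\Phi(x)$. By \eqref{minimal} this loses no information about $\Phi|_{E_x}$. We call the irreducible summands of $\Phi_x$ its \emph{constituents}. Let $r$ be the generic rank of $\pi(x)$ on $Z\times M$.

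\subsection*{Step 1: the case of lines}

\emph{If $\kappa=2$, then for generic $(x,\pi)$ the points of $\PP E_x$ where $\pi$ has rank less than $r$ do not depend on $\pi$.}

First let $\sigma$ be spanned. We show that, for generic $x$, the points of $\PP E_x$ where $\sigma$ drops rank lie in $C(F\oplus\sigma)$. Shrink $B$ so that $E$ has a frame $x,x'$ and $\sigma(x)$ has constant rank. The points in question are $\lambda x-x'$, where $\lambda$ is an eigenvalue of $A=\sigma(x)^{-1}\sigma(x')$ on $H_\sigma/\ker\sigma(x)$. Let $p$ be a form of degree $j$ vanishing on $C(F\oplus\sigma)$. Let $A'$ be the polynomial $\lambda\mapsto p(\lambda x-x')$ evaluated at $A$.

Let $y\ot h$ be a zero of $\sigma$, and compute modulo $J_y\neq R$. If $\dim E_y(F\oplus\sigma)=2$, the class $[h]$ vanishes. Otherwise $p(y)=0$, and $y=ax-bx'$ with $(a,b)$ unimodular. From $a[h]=bA[h]$ we get $b^jA'[h]=0$ and $a^jA'[h]=0$, so $A'[h]=0$. Thus the components of $z\ot h\mapsto z\ot A'[h]$ lie in $\cN(\sigma)$. Since $\sigma$ is spanned, they vanish on $(\lambda x-x')\ot h$ when $[h]$ is an eigenvector for $\lambda$. This gives $p(\lambda x-x')=0$.

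For generic $(x,\pi)$, the rank of $\pi$ drops on a divisor of degree $r$ in $\PP E_x$. Write it as $D^0(x)+D_\pi(x)$, where $D^0$ is the largest part independent of $\pi$. Suppose that $D_\pi$ has degree $m>0$. For generic $(x,\pi,\pi')$, the divisor $D_{\pi'}(x)$ is then disjoint from $D^0(x)+D_\pi(x)$.

Fix a generic $\pi_0\in\Sigma_M$ and an injective spanned $\sigma$ with summand $\pi_0$. Apply the preceding paragraphs and Corollary~\ref{rank}. After shrinking $B$, we obtain a dense open set $M^\circ$ such that:
\begin{quote}
for $\pi\in M^\circ$, the rank of $\pi$ is locally constant on the locus in $\PP E$ where $\sigma$ drops rank, and it equals $r$ on $D_{\pi_0}$.
\end{quote}
So $\pi$ has rank $r$ somewhere on every $E_x$. Its common left and right kernels on $E_x$ have codimension at most $r$, since this is a closed condition. Hence $D_\pi(x)$ is defined on all of $B\times M^\circ$, by a binary form $b_\pi$ determined up to a scalar.

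The same reasoning applies to any generic $\pi'\in\Sigma_M$ in place of $\pi_0$. Consequently each component of the hypersurface $\Res(b_\pi,b_{\pi'})=0$ is independent of $x$ or of $\pi$. By symmetry, it is independent of $x$ or of both $\pi$ and $\pi'$. After shrinking $B$ again, $D_\pi$ and $D_{\pi'}$ are disjoint over all of $B$ for generic pairs $(\pi,\pi')$.

Choose generic real points $\rho_0,\rho_1,\rho_2\in M$, and define a morphism $\PP E\to\PP^1$ by
\[
\psi=\frac{b_{\rho_1}^m\Res(b_{\rho_2},b_{\rho_0})}{b_{\rho_2}^m\Res(b_{\rho_1},b_{\rho_0})}.
\]
Let $\pi$ be generic, and let $D'$ be a component of $D_\pi$. Regard $\psi$ as a function of a point of $D'$ and of $\rho_1$, where $\rho_1$ ranges over a dense open set containing $\rho_2$. It is a unit. By Rosenlicht's theorem \cite{R}, a unit on a product of irreducible varieties is a product of units on the factors. As $\psi=1$ for $\rho_1=\rho_2$, it is constant on $D'$. Thus $\psi(D_\pi)$ is finite. It avoids any given value for generic $\pi$, because a level set of $\psi$ has finitely many components.

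We can now choose bad pairs $(y_j,\pi_j)$, $j\in\mathbb N$, with $y_j\in B$ and $\pi_j\in M^\circ$, such that the sets $\psi(D_{\pi_j})$ are pairwise disjoint. Consider
\[
\Delta=\{(x,\R_+z)\mid x\in B(\R),\ \sigma(x)\geqslant0,\ 0\neq z\in E_x\cap V,\ \sigma(z)\geqslant0\}.
\]
Its fibres over $x$ are closed arcs. Their endpoints form the set $\partial\Delta$ where $\sigma$ drops rank, and $\Delta\setminus\partial\Delta$ avoids $D^0$. Identify $y_j$ with $(y_j,\R_+y_j)\in\Delta\setminus\partial\Delta$. By \eqref{gfixed} it lies on $D_{\pi_j}$.

By Hardt's theorem \cite[Theorem~9.3.2]{BCR}, $\psi$ is a trivial fibration of the pair $(\Delta,\partial\Delta)$ over each of finitely many open intervals $I$, which cover all but finitely many values. So, after renumbering, $y_1,y_2,y_3$ lie in one component $\Delta_0\times I$ of $\psi^{-1}(I)\setminus\partial\Delta$, at levels $t_1<t_2<t_3$.

For $j=1,3$, the map $\pi_2$ has rank $r$ on the connected set $\Delta_0\times\{t_j\}$ and is positive semidefinite at $y_j$. So it is positive semidefinite on this set and on its closure. Its rank is locally constant on $\partial\Delta$. Hence it is also positive semidefinite on $(\overline{\Delta_0}\setminus\Delta_0)\times I$. Moving from $y_2$ along its arc, in either direction, we meet one of these sets. By convexity, $\pi_2\geqslant0$ on a neighbourhood of $y_2$ in $E_{y_2}\cap V$. This forces $\pi_2(E_{y_2})\ker\pi_2(y_2)=0$, so $\pi_2(y_2)$ has rank $r$. That contradicts $y_2\in D_{\pi_2}$.

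\subsection*{Step 2: generic fibres}

\emph{For generic $\pi\in\Sigma_M$ and generic $x$, there is a row $a$ with $g_\pi=a\pi$ on $E_x$.}

It suffices to treat generic $x\in K\cap Z$. The sizes of the constituents of $\pi_x$ are dimensions of composition factors, so they are the same for all generic pairs $(x,\pi)$. Use \eqref{key} with an injective spanned $\sigma$ that has a generic $\pi_0\in\Sigma_M$ as a summand.

If $h\in\ker\pi(x)$, then \eqref{key} gives $\sigma_x(z)\beta=(g_\pi(z)h)I$ for a matrix $\beta$. Unless $g_\pi(\cdot)h=0$ on $E_x$, the matrix $\beta$ is invertible, and $\sigma$ vanishes on a hyperplane of $E_x$. This is impossible since $\kappa\geqslant2$.

Next let $\pi'$ be a constituent of $\pi_x$, and let $g'$ be the corresponding part of $g_\pi\pi(x)^{-1/2}$. Subtracting $g'(x)\pi'$, we may assume $g'(x)=0$. Suppose $g'\neq0$.

If $\pi'$ has size one, \eqref{key} gives $\sigma_x(z)\beta=g'(z)I$ for $z\in\ker\pi'$, and $g'$ is nonzero on that hyperplane. Injectivity of $\sigma$ forces $\kappa=2$, and $\sigma_x$ is invertible at the nonzero points of $\ker\pi'$. But $\pi_0$ drops rank there by Step~1, a contradiction.

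If $\pi'$ has size at least two, project \eqref{key} to a constituent $\sigma'$ of $\sigma_x$ of the same size. Evaluation at $z=x$ shows that the equation takes the form
\[
\xi\,g'(z)=\alpha_\xi\pi'(z)-\sigma'(z)\alpha_\xi\qquad(\xi\in H_{\sigma'}).
\]
The map $\xi\mapsto\alpha_\xi$ is linear and injective, so some $\alpha_\xi\neq0$ is singular. We argue as in Laffey's lemma on rank-one commutators \cite{L}. If $\xi\in\ran\alpha_\xi$, then $\ran\alpha_\xi$ is invariant under $\sigma'$. If not, $\ker\alpha_\xi$ is invariant under $\pi'$. Both contradict irreducibility.

\subsection*{Step 3: constituents}

\emph{Let $\sigma$ be spanned. For a dense set of $\pi\in\Sigma_M$ and generic $x\in K\cap Z$, every constituent of $\sigma_x$ occurs in $\pi_x$.}

Take a bad pair $(y,\pi)$ with $y$ and $\pi$ generic. By Step~2 and \eqref{key}, after shrinking $B$,
\begin{equation}\label{intertwine}
\sigma(z)\beta_\xi(x)=\alpha'_\xi(x)\pi(z)\qquad(z\in E_x)
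\end{equation}
with matrices $\alpha'_\xi$ over $R$. For generic $x\in K\cap Z$, this says that $\sigma(x)^{1/2}\beta_\xi(x)\pi(x)^{-1/2}$ intertwines $\pi_x$ and $\sigma_x$. Also $\sigma(x)\beta_\xi(x)$ vanishes on $\ker\pi(x)$.

Choose $v\in\ker\pi(y)$ with $g_\pi(y)v=1$. Equation \eqref{key}, on the original $B$ and at $x=z=y$, gives $\sigma(y)\beta_\xi(y)v=\sigma(y)\xi$. So the ranges of the matrices $\sigma(x)\beta_\xi(x)$ span $\ran\sigma(x)$ at $x=y$, and hence for generic $x$. The ranges of the intertwiners therefore span, which proves the claim.

In particular, the algebra generated by $\sigma_x$ has generic dimension at most $e^2$. Fix a real symmetric injective spanned $\sigma$ that maximizes this dimension. If $\sigma'$ is spanned, every constituent of $\sigma'_x$ then occurs in $\sigma_x$, for generic $x\in K\cap Z$. Thus
\begin{equation}\label{dominate}
\sigma'\geqslant0\quad\text{on the salient cone}\quad Q_x=\{z\in E_x\cap V\mid\sigma(z)\geqslant0\}.
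\end{equation}

\subsection*{Step 4: extreme rays of the fibres}

\emph{For generic $x\in K\cap Z$, the extreme rays of $Q_x$ lie in $C=C(F\oplus\sigma)$.}

If $a$ spans an extreme ray, the solutions $z\in E_x$ of $\sigma(z)\ker\sigma(a)=0$ are the multiples of $a$; see \cite{RG}. Replacing $\sigma$ by a direct sum of copies of itself, we may assume that one vector $h\in\ker\sigma(a)$ suffices for this.

Let $e_1,\dots,e_\kappa$ be the frame of $E$. Choose $\kappa-1$ rows of the matrix $(\sigma(e_1)h,\dots,\sigma(e_\kappa)h)$. Their signed maximal minors define a vector $c(x,h)\in E_x$. For $a,h$ as above, one of these finitely many vectors is a nonzero multiple of $a$. Let $p$ be a form vanishing on $C$, and put $q(x,h)=p(c(x,h))$. It suffices to show that $q(x,h)=0$ for generic $x$, whenever $0\neq a\in E_x$ and $\sigma(a)h=0$.

Let $y\ot h$ be a zero of $\sigma$. Modulo $J_y$, the matrix above annihilates $E_y(F\oplus\sigma)$, by \eqref{section}. If this space has dimension at least two, then $c\equiv0$. Otherwise $y\in C$, and $c$ is a multiple of $y$. In both cases $q(x,h)\in J_y$.

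Let $m$ be the degree of $q$ in $h$, and let $\tilde q$ be its polarization. Choose $\pi_1,\dots,\pi_m$ successively generic in the dense set of Step~3. For each $j$, let $\beta_j$ be any of the matrices in \eqref{intertwine} for $\pi_j$. Modulo $J_y$, it maps $\ker\pi_j(y)$ into $\ker\sigma(y)$. So the components of
\[
z\ot h_1\ot\dots\ot h_m\longmapsto\tilde q(\beta_1h_1,\dots,\beta_mh_m)\,z
\]
lie in $\cN(\pi_1\boxplus\dots\boxplus\pi_m)$. By Lemma~\ref{module}, they vanish when $z=a\in E_x$ and $\pi_j(a)h_j=0$ for all $j$. The intertwiners of Step~3 give a split surjection from a multiple of $(\pi_j)_x$ onto $\sigma_x$. Hence the spaces $\beta_j\ker\pi_j(a)$ span $\ker\sigma(a)$ modulo $\ker\sigma(x)$. Since $q$ depends only on $h$ modulo $\ker\sigma(x)$, the claim follows.

\subsection*{Step 5: the contradiction}

Take $M^\circ$ from Corollary~\ref{rank} for $C$. For real $a\in C$, the inertia of $\pi(a)$ is constant on each of the finitely many connected components of $M^\circ(\R)$. Choose a spanned element of $\Sigma_M$ in every component in which $\Sigma_M$ is dense. Apply \eqref{dominate} to these elements. For generic $y\in K\cap Z$ and generic $\pi\in\Sigma_M$, it follows that $\pi(a)\geqslant0$ on all extreme rays of $Q_y$.

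On these rays we also have $g_\pi(a)\ker\pi(a)=0$. Outside the exceptional lines of $C$, this follows from \eqref{gfixed}, density and constancy of the rank. An exceptional line that lies in $E_y$ for generic $y$ lies in every $E_x$, and there Step~2 applies.

Now let $(y,\pi)$ be a bad pair with both entries generic. Write $y=\sum a_i$ with $a_i$ on extreme rays of $Q_y$. If $\pi(y)v=0$, then $\pi(a_i)v=0$ for all $i$. Hence $g_\pi(y)v=0$. So the pair is not bad, and Proposition~\ref{allpinned} is proved.\qed

\section{Proof of the main theorem}

\subsection*{Semialgebraicity}

Suppose that families $M_1,\dots,M_j$ have been chosen. Let $\mathcal H$ be the set of direct summands of elements of $\bigcup_i(\X\cap M_i)$. If $\Sigma\not\subseteq\mathcal H$, the construction of families gives a further one. Adding it removes a component from the Zariski closure of $\Sigma\setminus\mathcal H$. By Noetherianity we reach $\Sigma\subseteq\mathcal H$ after finitely many steps.

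Thus (D1) holds with $\bigcup_i(\X\cap M_i)$ in place of $\X$. Dually, every positive map is a sum of terms $v^*\pi(\cdot)v$ with $\pi$ in this compact set. By Propositions~\ref{allpinned} and~\ref{curve}, each $\X\cap M_i$ is semialgebraic, and its unitary classes form a set of dimension at most one. Hence $P$ is semialgebraic.

Choose representatives of these classes semialgebraically, and take their Euclidean closure. Enlarge them to size $d$ by adding copies of $\tau$. They lie on one continuous semialgebraic path in the convex set of unital positive maps of size $d$. This proves Theorem~\ref{main}(b).

\subsection*{Dimension}

The set $X$ of extreme points of $K$ is semialgebraic. Let $Z$ be a component of positive dimension of its Zariski closure. We show that $\kappa(Z)=1$. Then $Z$ is a curve by Lemma~\ref{kappaone}.

Near a generic point of $X\cap Z$, the Euclidean closure $\overline X$ lies in $Z$. The points at which a Euclidean ball containing $K$ touches $K$ accumulate at every extreme point, by the proof of Straszewicz's theorem. So there is a dense set of $x\in X\cap Z$ admitting $f\in V^*$ with
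\[
f(x)=0,\qquad f(y)\geqslant|y-x|^2\quad(y\in K).
\]
Let $x$ be a generic such point, and let $z\in E_x\cap V$. We claim that
\begin{equation}\label{flat}
\pi(z)\ker\pi(x)=0\qquad(\pi\in\X\cap M_i).
\end{equation}
The same then holds for every positive map. Apply it to $\left(\begin{smallmatrix}cf&\ell\\\ell&\tau\end{smallmatrix}\right)$, where $\ell\in V^*$ vanishes at $x$ and $c$ is large. This gives $\ell(z)=0$, so $\kappa(Z)=1$.

Fix $M=M_i$. By \eqref{minimal}, the claim holds for any finitely many unitary classes fixed in advance. So we need only consider $\pi_0$ that is generic in the sense of Lemma~\ref{linearize}(b) and lies on an analytic path $\pi_t$ in $\X\cap M$ along which $\zeta$ has nonzero derivative. By \eqref{minimal} and density, the claim also holds wherever the rank of $\pi(x)$ is maximal over $M$. The remaining classes are zeros of a sum of principal minors of $\pi(x)$. Their number is at most some $k$ independent of $x$.

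Suppose that \eqref{flat} fails at $\pi_0$. Choose a polynomial $p(\zeta)$ of degree at most $k$ that vanishes on these remaining classes and has a simple zero at $t=0$ along the path. By Rellich's analytic diagonalization, there is an analytic vector $v_t$ with $\pi_t(x)v_t=O(t^2)$ and $\pi_0(z)v_0\neq0$.

Let $Y_k$ have size $m$, and view its kernel vectors $\xi$ as matrices with $m$ columns. Consider all rows of the maps $\pi(\cdot)\xi$, where $\pi\in\X\cap M$ and $\xi\in\ker\pi(Y_k)$. Choose finitely many pairs $(\pi^{(j)},\xi_j)$ whose rows span them, and put $\Phi=\sum\xi_j^*\pi^{(j)}(\cdot)\xi_j$. This map does not depend on $x$, so we may assume that it has constant rank on $\overline X$ near $x$. Take $\xi_t\in\ker\pi_t(Y_k)$ as in Lemma~\ref{linearize}(b), with $v_0^*\pi_0(z)\eta^0\neq0$ at $t=0$. The row
\[
G=\frac{d}{dt}\Big|_{t=0}v_t^*\pi_t(\cdot)\xi_t
\]
lies in the span above, and $G(x)=0$. So $G^*G\leqslant c\Phi$ and $GG^*\leqslant cf$ on $K$.

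Apply Lemma~\ref{elem}(b) on $\overline X$, using $\Phi$ near $x$ and $f$ elsewhere. For large $\mu$ we obtain a positive map, and (D2) gives
\[
\begin{pmatrix}\mu f&G\\G^*&\mu\Phi\end{pmatrix}=\sum_\nu(w_\nu,\xi'_\nu)^*\rho_\nu(\cdot)(w_\nu,\xi'_\nu)
\]
with irreducible $\rho_\nu\in\X$. Here $\rho_\nu(x)w_\nu=0$. Since $\Phi$ pairs to zero with $Y_k$, also $\xi'_\nu\in\ker\rho_\nu(Y_k)$.

Let $b\in\C^m$ be the vector with $\xi b=\sum p_\alpha\eta^\alpha$. By Lemma~\ref{linearize}(a), either $\xi'_\nu b=0$, or $\rho_\nu\in M$ and $\rho_\nu(x)$ has maximal rank. In the latter case $w_\nu^*\rho_\nu(z)=0$. Hence $G(z)b=0$. On the other hand,
\[
G(z)b=\frac d{dt}\Big|_{t=0}p(\zeta(\pi_t))\cdot v_0^*\pi_0(z)\eta^0\neq0.
\]
This contradiction proves \eqref{flat}.

\subsection*{Genus}

Let $Z$ be a curve with $\kappa(Z)=1$, and let $\Gamma$ be its smooth projective model. Suppose that $\Gamma$ has genus $g\geqslant2$.

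Extend $\ker F(x)$ to a subbundle $\mathcal K$ of the trivial bundle on $\Gamma$. For $y\in K$, let $\Gamma_y$ be the zero divisor of $F(y)|_{\mathcal K}$. Its degree is bounded. By \eqref{section}, its part in $B$ is the reduced point $y$ or is empty. If $y\in B$ and $c\in\Gamma_y$, then $\mathcal K_c=\mathcal K_y$, and this determines $y$. So there is a real effective divisor $D$, containing the divisor of $\tau$, such that each $\Gamma_y$ is the reduced point $y$ or is contained in $D$.

Let $k$ be large and $U=H^0(\cO(k))$. Define $F_k$ on $U^*$ as in \eqref{Fk}, using a basis of $H^0(\mathcal K(k))$. By the base-point-free pencil trick, $\ker F_k(y)$ is the annihilator of $H^0(\cO(k)(-\Gamma_y))$ for all $y\in K$.

A linear map $\Phi\colon V\to\Her((U^*)^s)$ is a tensor in $V^*\ot\bar U\ot U\ot\Mat_s$. Multiplying out gives a Hermitian matrix $p_\Phi$ over $H^0(\cO(2k+1))$. Let $\cP_k$ be the Euclidean closure, in each size $s$, of the set of $p_\Phi$ with $\Phi$ positive. Its elements are positive semidefinite on $K\cap Z$. By (D2) and Carath\'eodory's theorem, each is a sum of elements of $\cP_k$ of generic rank at most $d$. Moreover:
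\begin{equation}\label{glue}
\text{if }p\in\cP_k,\quad p'\geqslant0\text{ on }K\cap Z,\quad p'\equiv p\text{ on }3D,\quad\text{then }p'\in\cP_k.
\end{equation}
Indeed, $p'-p=p_\Psi$, where $\Psi$ is $\tau$ times a form built from $H^0(\cO(k)(-D))$. Choose a positive $\Phi$ with $p_\Phi$ close to $p$. Then $\Phi+\Psi+\varepsilon\tau I$ is positive on the kernel of $F_k^{\oplus s}(y)$ for every $y\in K$, with $\varepsilon$ small. Add a large multiple of $F_k^{\oplus s}$, which does not change the associated matrix, and use Lemma~\ref{elem}(a).

For $p\in\cP_k$, the bundle $\cF_p=\cO(-k)^s/\ker p$ carries a Hermitian form with values in $\cO(1)$. The form is positive definite at generic points of $K\cap Z$. So every subsheaf $\cF$ embeds into $\bar\cF^*(1)$, and its slope is at most $\frac12\deg Z$. Among all $k$, all $p$ of generic rank at most $d$, and all nonzero $\cF\subseteq\cF_p$, choose one with the largest slope $\mu$. Then $\cF$ is semistable.

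The quotient of $\Gamma(\C)$ by conjugation is a surface with boundary. Its fundamental group is free of rank $g$, and $\pi_1(\Gamma(\C))$ maps onto it. Pull back an irreducible unitary representation of rank $N>d^2$. By Narasimhan--Seshadri \cite{NS}, this gives a stable bundle $\cU$ of degree zero; compare \cite{BHH}. The fibres of $\cU$ at conjugate points are identified. So it carries an $\cO$-valued Hermitian form that is positive on $\Gamma(\R)$ and is isomorphic to the standard form near $D$.

For large $k'$, the Gram matrix of any tuple of sections of $\cF_p^{\oplus N}(k')$ has the form $q^*p^{\oplus N}q$, and so lies in $\cP_{k'}$. Choose a generating tuple, and append zero sections. Lift its restriction to $3D$ to a generating tuple of sections of $\cF_p\ot\cU(k')$. By \eqref{glue}, the new Gram matrix $p'$ lies in $\cP_{k'}$, and $\cF_{p'}=\cF_p\ot\cU$.

Write $p'$ as a sum of elements $p''\in\cP_{k'}$ of generic rank at most $d$. Each $\cF_{p''}$ is a quotient of $\cF_{p'}$, and in one of them $\cF\ot\cU$ has a nonzero image $\mathcal Q$. Tensor products of semistable bundles are semistable. So $\mathcal Q$ has slope at least $\mu$, and by maximality it is semistable of slope $\mu$. We obtain a nonzero map from the stable bundle $\cU$ to $\cF^*\ot\mathcal Q$, which is semistable of degree zero and has rank at most $d^2$. Such a map is injective, contradicting $N>d^2$. This completes the proof of Theorem~\ref{main}.\qed

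\begin{remark}
Both genera occur, by a Fej\'er--Riesz argument. Let $\Gamma$ be a smooth real projective curve of genus at most one with real points, and let $\cL$ be a real line bundle of degree $m\geqslant3$. Let $P$ be generated by the real point evaluations on $H^0(\cL^2)$. Each of them spans an extreme ray.

A positive map is a Hermitian matrix $p$ over $H^0(\cL^2)$ with $p\geqslant0$ on $\Gamma(\R)$. Its Smith exponents at real points are even. So $(\cL^{-1})^s/\ker p$ embeds into a bundle $\mathcal E$ on which the form $p$ is unimodular, and positive on $\Gamma(\R)$. Every subbundle of $\mathcal E$ has degree at most zero, with equality only for orthogonal summands. Thus $\mathcal E$ is an orthogonal sum of stable bundles of degree zero. In genus at most one these are line bundles \cite{A}. Hence $p$ is a sum of Gram matrices of sections of line bundles of degree $m$. By (D2), $P^{\min}$ is $(m+1)$-subhomogeneous.
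\end{remark}

\end{document}
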